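\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Spanning clique subdivisions of optimal order in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $(n,d,\lambda)$-graph with $d/\lambda\ge C$, where $C$ is a large absolute constant, and let $L=1+\log(n/d)/\log(d/\lambda)$. We prove the following.
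\begin{enumerate}
\item If $2\le t\le d-C(\lambda^2/d+t^3/n)$, then $G$ contains every $n$-vertex subdivision of $K_t$ whose branching paths have length at least $CL$.
\item Each of the quantities $L$, $\lambda^2/d$ and $t^3/n$ is best possible up to a constant factor.
\item An analogous result on partitions into paths with prescribed ends and lengths holds in vertex expanders without large bipartite holes.
\end{enumerate}
In particular, when $\lambda=o(d)$ there is a spanning nearly-balanced $K_t$-subdivision for all $2\le t\le\min\{(1-\varepsilon)d,c_\varepsilon\sqrt{n/L}\}$. This proves a conjecture of Lee, Pavez-Sign\'e and Petrov, and improves both of the bounds in it.
\end{abstract}

\section{Introduction}

An \emph{$H$-subdivision} arises from a graph $H$ by turning its edges into internally disjoint paths. These are the \emph{branching paths}, and the original vertices are the \emph{branch vertices}. The subdivision is \emph{nearly-balanced} if the lengths of any two branching paths differ by at most one. By theorems of Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KSz}, average degree of order $t^2$ forces a $K_t$-subdivision. Liu and Montgomery~\cite{LM} showed that large average degree also forces one whose paths all have the same length, and a quadratic bound for this was obtained in~\cite{GHLPW,LTWY}. Pavez-Sign\'e~\cite{PS} found nearly-balanced clique subdivisions covering all the vertices in graphs of minimum degree $(1/2+o(1))n$.

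Here we allow the host graph to be sparse, and ask how large $t$ can be if the $K_t$-subdivision has to be spanning and the length of each of its paths is given in advance.

\subsection{$(n,d,\lambda)$-graphs}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $\lambda$; see~\cite{KS} for background. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that such a graph is Hamiltonian once $d/\lambda$ exceeds an absolute constant. Under the same hypothesis, Lee, Pavez-Sign\'e and Petrov~\cite{LPP} found a spanning $K_t$-subdivision for
\begin{equation}\label{eq:LPP}
2\le t\le\min\Big\{cd,\;c\sqrt{n/\log n}\Big\}.
\end{equation}
To make it nearly-balanced they needed $d/\lambda\ge C\log^3n$ and $t\le c\sqrt{n/\log^3n}$. They conjectured~\cite[Conjecture~1.3]{LPP} that a constant ratio $d/\lambda$ and~\eqref{eq:LPP} are enough.

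For subdivisions that need not be spanning, Dragani\'c, Krivelevich and Nenadov~\cite{DKN} reached $t=d-O(\lambda)$ when $240\lambda<d\le n^{1/5}/2$. They also showed that $t=d+1$ can fail even if $\lambda=O(\sqrt d)$. More recently, Brada\v{c} and Janzer~\cite{BJ} obtained spanning subdivisions of fixed cliques in regular sublinear expanders, and Chen and Zhang~\cite{CZ} proved that a constant spectral ratio forces all spanning trees of bounded degree.

The path lengths in our main result are governed by the parameter
\[
L=L(n,d,\lambda)=1+\frac{\log(n/d)}{\log(d/\lambda)}=\frac{\log(n/\lambda)}{\log(d/\lambda)}.
\]

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $d/\lambda\ge C$, and suppose that
\[
2\le t\le d-C\left(\frac{\lambda^2}{d}+\frac{t^3}{n}\right).
\]
Then $G$ contains every $n$-vertex $K_t$-subdivision whose branching paths all have length at least $CL$.
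\end{theorem}

For $t\le n/2$, the branching paths of a nearly-balanced $n$-vertex $K_t$-subdivision have length at least $n/t^2$. The next statement follows at once.

\begin{corollary}\label{cor:balanced}
For every $\varepsilon>0$ there are $C,c>0$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ has a spanning nearly-balanced $K_t$-subdivision whenever
$2\le t\le\min\{(1-\varepsilon)d,\;c\sqrt{n/L}\}$.
\end{corollary}

As $L\le\log n$, this proves the conjecture. The logarithm in~\eqref{eq:LPP} disappears altogether when $d=\Omega(n)$ or $d/\lambda=n^{\Omega(1)}$. For $d\le n^{1/3}$, Theorem~\ref{thm:main} gives $t=d-O(\lambda^2/d)$, which is $d-O(1)$ when $\lambda=O(\sqrt d)$. This improves the bound of~\cite{DKN} even if the spanning requirement is dropped.

None of the three quantities in Theorem~\ref{thm:main} can be reduced by more than a constant factor. Call a subdivision \emph{long} if all its branching paths have length at least $3$.

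\begin{proposition}\label{prop:sharp}
There is a constant $K$ for which the following hold.
\begin{enumerate}
\item Let $k\ge1$, $d_0\ge K^4$ and $n_0\ge2d_0$ be integers with $n_0$ even. Put $n=kn_0$, $d=k(d_0+1)-1$ and $\lambda=Kk\sqrt{d_0}$. There is an $(n,d,\lambda)$-graph in which every spanning clique subdivision has a branching path of length at least $L/16$, and every long $K_t$-subdivision has $t\le d+2-\lambda^2/(K^2d)$.
\item Let $n\ge K$ be even and let $n^{1/3}\log n\le d\le\sqrt n$. There is an $(n,d,K\sqrt d)$-graph in which every long $K_t$-subdivision has $t\le d+1-d^3/(80n)$.
\end{enumerate}
\end{proposition}

Up to constant factors, part (i) covers all triples $(n,d,\lambda)$ with $d\le n/2$ and $d/\lambda$ large. In these graphs, a spanning nearly-balanced $K_t$-subdivision with every edge subdivided has $t=O(\sqrt{n/L})$, which matches Corollary~\ref{cor:balanced}.

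\subsection{Graphs without large bipartite holes}

A graph is \emph{$m$-joined} if any two disjoint sets of at least $m$ vertices have an edge between them. We derive Theorem~\ref{thm:main} from a linking theorem for such graphs, which assumes neither regularity nor an eigenvalue bound. Write $\Gamma(X)$ for the set of vertices with a neighbour in $X$.

\begin{theorem}\label{thm:link}
For every $\alpha>0$ there is $C$ with the following property. Let $D\ge C$ and $m,h,s\in\mathbb N$. Let $G$ be an $m$-joined graph on $n$ vertices, with a vertex partition $T\cup W\cup Q$, where $T$ consists of $2s$ vertices $x_1,y_1,\dots,x_s,y_s$ and $|W|\ge\alpha n$. Suppose that
\begin{enumerate}[label={\upshape\textbf{A\arabic*}}]
\item\label{A1} $|\Gamma(X)\cap W|\ge D|X|$ for every $X\subseteq V(G)$ with $|X|\le m$, and
\item\label{A2} either $h=1$, or $h\ge\sqrt n$ and each vertex has at least $h$ neighbours in $Q$ and at most $h/100$ neighbours in $W$.
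\end{enumerate}
Let $\ell_1,\dots,\ell_s\ge C\big(1+\frac{\log(n/h)}{\log D}\big)$ be integers with $\sum_i(\ell_i+1)=n$. Then $V(G)$ can be partitioned into paths $P_1,\dots,P_s$, where $P_i$ is an $(x_i,y_i)$-path of length $\ell_i$.
\end{theorem}

The main case is $h=1$, in which \ref{A2} imposes nothing. Larger values of $h$ give shorter paths in dense graphs. For instance, they allow us to prescribe the lengths in~\cite[Theorem~1.5]{LPP}.

\begin{corollary}\label{cor:dense}
For every $\mu>0$ there are $C,\varepsilon>0$ such that every $\varepsilon n$-joined graph on $n$ vertices with minimum degree at least $\mu n$ contains every $n$-vertex $K_t$-subdivision, $t\ge2$, whose branching paths have length at least $C$.
\end{corollary}

\section{Preliminaries}

We write $N(v)$ for the neighbourhood of a vertex, $d(v,X)=|N(v)\cap X|$, and $N(X)=\Gamma(X)\setminus X$. The number of pairs $(x,y)\in X\times Y$ that form an edge is $e(X,Y)$. A path $P$ has $|P|$ vertices and length $|P|-1$. A directed path is a path with a chosen first vertex. Logarithms are natural unless a base is shown, and constants implicit in $O(\cdot)$ are absolute. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. We compose permutations from left to right, and $\Alt(k)$ is the alternating group on $[k]=\{1,\dots,k\}$.

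\subsection{Hamilton cycles, transversals and permutations}

We use three known theorems.

\begin{theorem}[\cite{DMMPS}]\label{thm:ham}
There is a constant $C_0\ge2$ such that a graph $G$ on $n\ge3$ vertices is Hamiltonian whenever it is $\frac{n}{2C_0}$-joined and $|N(X)|\ge C_0|X|$ for all $X\subseteq V(G)$ with $|X|<\frac n{2C_0}$.
\end{theorem}

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
If the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into sets of size at least $2\Delta$, then some independent set contains one vertex from each part.
\end{theorem}

The third is a special case of a theorem on finite simple groups, proved by Gill, Lifshitz, Pyber and Szab\'o as part of the solution of the Liebeck--Nikolov--Shalev conjecture.

\begin{theorem}[{\cite{GLPS}; see also~\cite[Theorem~1.3]{Lif}}]\label{thm:GLPS}
There is an absolute constant $r\in\mathbb N$ such that, for all $k\ge5$ and $\mathcal A\subseteq\Alt(k)$ with $|\mathcal A|\ge|\Alt(k)|^{1/2}$, the group $\Alt(k)$ is a product of $r$ conjugates of $\mathcal A$. In particular, $\Alt(k)=g_0\mathcal Ag_1\mathcal A\cdots\mathcal Ag_r$ for some $g_0,\dots,g_r\in\Alt(k)$.
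\end{theorem}

\subsection{Pseudorandom properties of $(n,d,\lambda)$-graphs}

The expander mixing lemma (see~\cite{KS}) says that any two vertex sets in an $(n,d,\lambda)$-graph satisfy
\begin{equation}\label{eq:mixing}
\big|e(X,Y)-\tfrac dn|X||Y|\big|\le\lambda\sqrt{|X||Y|}.
\end{equation}
Hence such a graph is $m$-joined for every $m>\lambda n/d$. Also $\lambda\ge1$, since a graph with an edge has an eigenvalue at most $-1$.

\begin{lemma}\label{lem:expand}
Let $G$ be an $(n,d,\lambda)$-graph, let $\eta=\lambda/d$ and let $\gamma>0$. If each vertex of $X$ has at least $\gamma d$ neighbours in $Y$, then $|Y|\ge\min\{\gamma n/2,\ \gamma^2|X|/(4\eta^2)\}$.
\end{lemma}

\begin{proof}
If $|Y|\le\gamma n/2$, then~\eqref{eq:mixing} gives $\gamma d|X|/2\le\lambda\sqrt{|X||Y|}$.
\end{proof}

\subsection{The extendability method}

We need the tree embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{HaxTrees}, together with Johannsen's observation that its steps can be undone (see~\cite{DKN,Mon}). In the version below, any vertex can be given a child, whether or not it belongs to the graph built so far.

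\begin{definition}
Fix $m\in\mathbb N$, a finite set $V$, and sets $\Lambda(v)\subseteq V$ for $v\in V$. Put $\Lambda(X)=\bigcup_{v\in X}\Lambda(v)$. A \emph{state} consists of a set $F\subseteq V$ of \emph{free} vertices and an integer \emph{budget} $\beta(v)\ge0$ for each $v\in V$. It is \emph{extendable} if
\begin{equation}\label{eq:ext}
|\Lambda(X)\cap F|\ge\sum_{v\in X}\beta(v)\qquad\text{for all }X\subseteq V\text{ with }|X|\le2m.
\end{equation}
To \emph{give $v$ a child} is to remove some $y\in\Lambda(v)\cap F$ from $F$ and to lower $\beta(v)$ by one. We then say that $y$ is \emph{taken} and that $v$ is \emph{charged}.
\end{definition}

\begin{lemma}\label{lem:ext}
Consider an extendable state.
\begin{enumerate}
\item If~\eqref{eq:ext} is strict whenever $m\le|X|\le2m$, then any $v$ with $\beta(v)\ge1$ can be given a child so that the state remains extendable.
\item If $y\in\Lambda(v)\setminus F$, then returning $y$ to $F$ and raising $\beta(v)$ by one keeps the state extendable.
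\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $X\mapsto|\Lambda(X)\cap F|-\sum_{u\in X}\beta(u)$ is submodular. Call $X$ \emph{tight} if $|X|\le2m$ and this function vanishes at $X$. Tight sets have size less than $m$, so by submodularity and~\eqref{eq:ext} the union of two tight sets is tight. Let $X^*$ be the union of all tight sets not containing $v$. Applying~\eqref{eq:ext} to $X^*\cup\{v\}$, we find $y\in(\Lambda(v)\cap F)\setminus\Lambda(X^*)$, and we take this vertex.

If $v\in X$, the right side of~\eqref{eq:ext} drops by one and the left side by at most one. If $v\notin X$, the left side drops by at most one, and it does not drop if $X$ was tight.

(ii) If $v\in X$, both sides rise by one. Otherwise the right side is unchanged.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:link}}

As in~\cite{HMMP,DMMPS,LPP}, we set aside a structure that can join two sets of vertices according to a bijection chosen later, while always covering the same vertices. Those papers build it from a sorting network. We obtain it from the pigeonhole principle and Theorem~\ref{thm:GLPS}, which keeps its paths short (Step~4).

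The rest of the graph must then be covered by short paths ending in these two sets. For this we build an absorber that turns any long cycle into such paths (Step~2). Lengths and parity are corrected by some extra paths (Step~3).

Choose $1/C\ll1/K\ll\delta\ll\alpha,1/r$ with $K\in\mathbb N$, where $r$ comes from Theorem~\ref{thm:GLPS}. By~\ref{A1} we have $Dm\le n$, so $n\ge D\ge C$. Put $b=\lfloor\sqrt D\rfloor$, and note that $bm\le n/\sqrt D$. For $a\in\mathbb N$, let $\kappa(a)$ be the least integer $\kappa\ge0$ with $ab^\kappa\ge m$. Set $\ell=2\kappa(\lceil h/8\rceil)+5$. Then
\begin{equation}\label{eq:ell}
\ell\le7+\frac{6\log(n/h)}{\log D}\le\frac{13\log n}{\log D},\qquad \ell_i\ge\frac{C\ell}7\ \text{ for all }i,\qquad s\le\frac{7n}{C\ell}.
\end{equation}

We apply Lemma~\ref{lem:ext} with $\Lambda(v)=N(v)$, starting from $F=W$ and $\beta\equiv2b$. This state is extendable by~\ref{A1}, as $D\ge4b$. The whole construction will take $O(\delta n)$ vertices and charge each vertex $O(1)$ times. In addition, the proof of Claim~\ref{cl:connect} temporarily takes at most $5bm$ vertices and charges each vertex at most $b$ times. Thus budgets never run out, and $|F|\ge\alpha n/2$ at all times. Since $G$ is $m$-joined, any $X$ with $m\le|X|\le2m$ has
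\[
|\Gamma(X)\cap F|>|F|-3m>4bm,
\]
so Lemma~\ref{lem:ext}(i) always applies.

In particular, we can grow paths one vertex at a time, and we can take a set of a desired size by giving one child to each of that many distinct vertices. Call a vertex \emph{used} if it lies in $T$, has been taken, or is a vertex of $Q$ already placed on a path.

\medskip
\noindent\textit{Step 1. Connecting tools.}

\begin{claim}\label{cl:connect}
Let $A,A'$ be disjoint sets of non-free vertices, each of size at least $a$, and let $l\in\{2\kappa(a)+1,2\kappa(a)+2\}$. We can build a path of length $l$ from $A$ to $A'$, taking exactly its interior vertices and charging only its vertices, each at most once.
\end{claim}

\begin{proof}
We may assume that $|A|=|A'|=a\le m$. If $l$ is even, first give each vertex of $A$ a child, and replace $A$ by the set of these children. Grow disjoint complete $b$-ary trees of depth $\kappa(a)$ from all vertices of $A\cup A'$. At most $5bm$ vertices are taken in total. The last levels on the two sides each have at least $m$ vertices, so some edge joins them. This gives the path. Return all the other new vertices using Lemma~\ref{lem:ext}(ii).
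\end{proof}

\begin{claim}\label{cl:batch}
The following can be done twice during the construction. Given $O(\delta n/\ell)$ disjoint pairs of used vertices, join each pair by a path of length $\ell$, so that the interiors are disjoint and previously unused, and each vertex is charged at most once.
\end{claim}

\begin{proof}
Give a child to each vertex in the pairs. We get disjoint pairs $\{u_i,u_i'\}\subseteq W$, to be joined by paths of length $\ell-2$. If $h=1$, give $u_i$ and $u_i'$ a child each and apply Claim~\ref{cl:connect} with $a=1$.

Suppose that $h\ge\sqrt n$. For every vertex $v$, fix once and for all a set $Q_v\subseteq N(v)\cap Q$ of size $h$. We show that each of the two applications can be made to use at most $h/4$ vertices of each $Q_v$. Treat the pairs in turn, stopping if this bound is ever exceeded.

When we reach $\{u_i,u_i'\}$, at least half of each $Q_v$ is unused. So there are disjoint sets $A\subseteq Q_{u_i}$ and $A'\subseteq Q_{u_i'}$ of $\lfloor h/4\rfloor$ unused vertices each. Apply Claim~\ref{cl:connect} with $a=\lceil h/8\rceil$ repeatedly, always from the current state, each time deleting from $A$ and $A'$ the ends of the path found. This gives at least $h/10$ candidate paths of length $\ell-4$ from $A$ to $A'$, no two sharing an end. Choose one uniformly at random, pass to the corresponding state, and attach $u_i$ and $u_i'$ to its ends.

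Fix $v$, and let $\xi_i\in\{0,1,2\}$ count the vertices of $Q_v$ used for the $i$th pair, with $\xi_i=0$ after stopping. Whatever happened earlier, the conditional expectation of $\xi_i$ is at most $\frac{10}h\big(d(u_i,Q_v)+d(u_i',Q_v)\big)$. By~\ref{A2}, these bounds sum to at most $\frac{10}h\,e(W,Q_v)\le h/10$. As $e^{\xi_i/2}\le1+\xi_i$, we get $\mathbb E\exp(\sum_i\xi_i/2)\le e^{h/10}$. Therefore
\[
\mathbb P\Big(\sum_i\xi_i>h/4\Big)\le e^{-h/40}<1/n.
\]
A union bound over $v$ finishes the proof.
\end{proof}

\noindent\textit{Step 2. Building the absorber.}
Let $w$ be the power of two with $\ell\le w<2\ell$, and let $\nu$ be a multiple of $w$ with $\delta n/2\le\nu\le\delta n$. Note that $\nu\ge10m$.

\begin{claim}\label{cl:dominate}
Charging each vertex at most three times, we can take a set $Y$ of $\nu$ vertices such that
\begin{equation}\label{eq:Y}
|\Gamma(X)\cap Y|\ge|X|\qquad\text{for all }X\subseteq V(G)\text{ with }|X|\le m.
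\end{equation}
Moreover, there is a map $\phi\colon V(G)\to Y$ with $\phi(v)\in N(v)$ for all $v$, whose fibres have size at most $\lceil2n/\nu\rceil$.
\end{claim}

\begin{proof}
Take a set $Y'$ of size $\nu-m$. Let $X_0$ be a largest set with $|X_0|\le2m$ and $|\Gamma(X_0)\cap Y'|\le|X_0|$. Then $|X_0|<m$, since otherwise $|\Gamma(X_0)\cap Y'|>|Y'|-3m>2m$. By maximality, every $X$ disjoint from $X_0$ with $|X|\le m$ has $|\Gamma(X)\cap Y'|\ge|X|$.

Give each vertex of $X_0$ a child, add these children to $Y'$, and take further vertices to obtain a set $Y$ of size $\nu$. Considering $X\cap X_0$ and $X\setminus X_0$ separately gives~\eqref{eq:Y}. A set of at least $m$ vertices has at least $\nu-2m\ge\nu/2$ neighbours in $Y$. Together with~\eqref{eq:Y}, this verifies Hall's condition for $\phi$.
\end{proof}

The next claim surrounds $Y$ with a system of short paths, in which we may later choose one vertex out of every $w$ vertices of $Y$ to be the start of a path. A \emph{transversal} of a partition contains exactly one element of each class.

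\begin{claim}\label{cl:funnel}
Let $Y$ be a set of $\nu$ taken vertices. Taking $O(\nu)$ further vertices and charging each vertex $O(1)$ times, we can extend $Y$ to a set $U$ with the following property. There are disjoint sets $A\subseteq U\setminus Y$ and $B\subseteq U$ with $|B|=|A|+\nu/w=O(\nu/w)$, and a partition of $Y$ into classes of size $w$, such that for every transversal $\Theta$ the set $U$ can be partitioned into directed paths with $O(w)$ vertices each, whose first vertices form $A\cup\Theta$ and whose last vertices form $B$.
\end{claim}

\begin{proof}
We first build a rooted forest. Initially it has no edges, and its roots are the vertices of $Y$. In each round $j=1,\dots,\log_2w$ we halve the number of roots, as follows. Suppose that $2a>0$ of the roots present at the start of the round remain. Split them into two sets of size $a$, and put $p=\kappa(a)+2$. By Claim~\ref{cl:connect}, there is a path $v_1z_1v_2\dots z_{p-1}v_p$ between the two sets. Extend it by two new vertices to
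\[
v_1z_1v_2\dots v_pz_pv_{p+1}.
\]
Add this path to the forest. The vertices $v_1$ and $v_p$ cease to be roots, and $v_{p+1}$ becomes the root of the merged tree. For $i\in[p]$, call the arc from $z_i$ to $v_i$ a \emph{switch of level $(j,i)$}, and call $v_{i+1}$ its \emph{target}.

The final forest has $\nu/w$ trees, each containing $w$ vertices of $Y$. These are our classes. The switches are disjoint and cover all vertices of the forest except the final roots. If levels are ordered lexicographically, the target of a switch is either a final root or the head of a switch of higher level.

Let $a_{j,i}$ be the number of switches of level $(j,i)$. Clearly $a_{j,i}\le\nu2^{-j}$. For $i\ge3$, a step creates such a switch only if $ab^{i-3}<m$, and each value of $a$ occurs at most once per round. Hence $a_{j,i}\le8\nu2^{-i}$, which is trivial for $i\le2$. Combining the two bounds,
\begin{equation}\label{eq:levels}
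a_{j,i}\le3\nu2^{-(i+j)/2}.
\end{equation}

Next we place the switches on directed paths, called \emph{segments}. Call a level $(j,i)$ \emph{low} if $2^{(i+j)/8}\le w$. At any other level, each switch is a segment by itself. By~\eqref{eq:levels}, such a level has at most $3\cdot2^{-(i+j)/8}\nu/w$ segments.

At a low level, we link all the switches into one directed path. While there are $x\ge2$ paths, use Claim~\ref{cl:connect} to join the last vertex of one of the first $\lfloor x/2\rfloor$ paths to the first vertex of one of the others, through $2\kappa(\lfloor x/2\rfloor)=O(\sqrt{\nu/x})$ new vertices. The resulting path has
\[
O(\sqrt{\nu a_{j,i}})=O(\nu2^{-(i+j)/4})
\]
vertices. This number is even, and each switch starts at an odd position. Cut the path into segments of $2\lceil w2^{-(i+j)/8}\rceil$ vertices, the last possibly shorter. No switch is cut, and there are $O(2^{-(i+j)/8}\nu/w)+1$ segments.

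Let $U$ consist of the vertices of all segments and the final roots. Let $A$ be the set of first vertices of segments, and let $B$ consist of their last vertices and the final roots. Every vertex of $Y$ is the head of a switch, so $A\cap Y=\emptyset$. There are $O(\log^2w)=O(\nu/w)$ low levels, so summing over all levels gives $|U|=O(\nu)$ and $|B|=|A|+\nu/w=O(\nu/w)$.

Finally, let $\Theta$ be a transversal. Start from the digraph on $U$ formed by the segments. For each $y\in\Theta$, follow the path in the forest from $y$ to its root, and replace each switch on it by the arc from its tail to its target. Then $y$ loses its incoming arc, the root gains one, and all other in- and out-degrees are unchanged. So all these degrees are at most one, the vertices of in-degree zero form $A\cup\Theta$, and those of out-degree zero form $B$.

Each new arc leads to a higher level or to a final root. The digraph is therefore a union of paths, each meeting at most one segment of each level. A vertex outside the segments of low levels lies in $A\cup B$, so it can only be an end of a path. Hence each path has at most $2+\sum_{i,j\ge1}4w2^{-(i+j)/8}=O(w)$ vertices.
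\end{proof}

Apply Claims~\ref{cl:dominate} and~\ref{cl:funnel} four times, obtaining $Y_i,\phi_i,U_i,A_i,B_i$ for $i\in[4]$. In $U_3$ and $U_4$ we reverse the direction of all paths. Put
\[
U^*=U_1\cup U_2\cup U_3\cup U_4,\qquad A^*=A_1\cup A_2\cup B_3\cup B_4,\qquad B^*=B_1\cup B_2\cup A_3\cup A_4.
\]
Then $\nu/w\le|A^*|=|B^*|=O(\nu/w)$.

\begin{claim}\label{cl:absorb}
Let $H$ be any cycle in $G-U^*$ with at least $\alpha n/2$ vertices. Then $U^*\cup V(H)$ can be partitioned into directed paths with $O(\ell/\delta)$ vertices each, whose first vertices form $A^*$ and whose last vertices form $B^*$.
\end{claim}

\begin{proof}
Orient $H$ cyclically. Give each arc $xx'$ of $H$ two labels: the class of $\phi_1(x)$ in $Y_1$, and the class of $\phi_3(x')$ in $Y_3$. An arc shares a label with at most $\Delta=2w\lceil2n/\nu\rceil=O(\ell/\delta)$ others. Divide $H$ into intervals of between $2\Delta$ and $4\Delta$ arcs. By Theorem~\ref{thm:haxell}, we can choose one arc from each interval so that no label is repeated. Replace each chosen arc $xx'$ by the arcs from $x$ to $\phi_1(x)$ and from $\phi_3(x')$ to $x'$. This turns $H$ into disjoint directed paths from $Y_3$ to $Y_1$, each with $O(\Delta)$ vertices. Each class contains at most one of their ends.

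Call a class \emph{open} if it contains no such end. There are equally many open classes in $Y_1\cup Y_2$ and in $Y_3\cup Y_4$, say $q$, and all classes of $Y_2$ and $Y_4$ are open. Form a bipartite graph on these two families, joining two classes if $G$ has an edge between them.

This graph has a perfect matching. Otherwise, by Hall's theorem, there are families $\mathcal X,\mathcal X'$ on opposite sides with no edge between them and with $|\mathcal X|+|\mathcal X'|>q$. As $G$ is $m$-joined, one of them, say $\mathcal X$, covers fewer than $m$ vertices. By~\eqref{eq:Y}, these vertices have at least $w|\mathcal X|$ neighbours in whichever of $Y_2,Y_4$ lies on the other side. So $\mathcal X$ is adjacent to at least $|\mathcal X|$ open classes, none of them in $\mathcal X'$, a contradiction.

For each matched pair of classes, add one edge of $G$ between them, directed towards $Y_1\cup Y_2$. We now have disjoint paths from $Y_3\cup Y_4$ to $Y_1\cup Y_2$ whose interiors partition $V(H)$ and whose ends form a transversal of each $Y_i$. Apply Claim~\ref{cl:funnel} to these four transversals and concatenate. Each resulting path either lies in a single $U_i$, or consists of a path in $U_3\cup U_4$, one of the paths just built, and a path in $U_1\cup U_2$.
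\end{proof}

\noindent\textit{Step 3. Preparing to correct lengths and parity.}
Put
\[
\rho=(2r+1)\ell-1,\qquad M=K\ell,\qquad \mu=3M+\rho\le4M,\qquad f=\lfloor4s/M\rfloor+2.
\]
Define the \emph{weight} of a path $P$ to be $|P|+\rho$. The paths in Claim~\ref{cl:absorb} have weight at most $M$.

For each integer $0\le j<2M$, grow $f$ \emph{couples of type $j$}. Such a couple consists of two new directed paths, called \emph{adjusters}, with $3M+j$ and $3M-j$ vertices. Their weights are $\mu+j$ and $\mu-j$. By~\eqref{eq:ell}, the total weight of the adjusters is
\begin{equation}\label{eq:adjusters}
2\mu\cdot2Mf\le8M(8s+4M)\le\delta n.
\end{equation}

Next grow a new path of length $2\kappa(1)+3$, and join its ends by a path of length $2\kappa(1)+1$ using Claim~\ref{cl:connect}. We obtain a cycle $J=a_1a_1'a_2a_2'\dots a_pa_p'$ in which $p=2\kappa(1)+2=O(\log n)$ is even.

The \emph{sources} are the vertices of $A^*$, the first vertices of the adjusters, $a_1,\dots,a_p$, and $y_1,\dots,y_s$. The \emph{sinks} are the vertices of $B^*$, the last vertices of the adjusters, $a_1',\dots,a_p'$, and $x_1,\dots,x_s$. All these vertices are distinct. There are $k$ sources and $k$ sinks, where
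\begin{equation}\label{eq:k}
\frac{\delta n}{4\ell}\le k=|A^*|+4Mf+p+s=O\Big(\frac{\delta n}{\ell}\Big).
\end{equation}
Label both sets by $[k]$, so that every bijection between them has a parity.

\medskip
\noindent\textit{Step 4. Linking the sinks to the sources.}

\begin{claim}\label{cl:router}
We can use a new set $U'$ of $k\rho$ vertices with the following property. For every even bijection $\sigma$ from the sinks to the sources, there are disjoint paths joining each sink $v$ to $\sigma(v)$, each with $\rho$ interior vertices, whose interiors partition $U'$.
\end{claim}

\begin{proof}
Take new sets $I_1,O_1,\dots,I_r,O_r$ of size $k$, and label each by $[k]$. For every $\pi\in\Alt(k)$, apply Claim~\ref{cl:batch}, always from the present state, to join vertex $i$ of $I_c$ to vertex $\pi(i)$ of $O_c$ for all $i\in[k]$ and $c\in[r]$. Let $V_c(\pi)$ be the vertex set of the $k$ paths from $I_c$ to $O_c$.

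The sets $V_1(\pi),\dots,V_r(\pi)$ are disjoint, so there are at most $(r+1)^n$ possibilities for this sequence. On the other hand, by~\eqref{eq:ell} and~\eqref{eq:k},
\[
\log|\Alt(k)|\ge\tfrac12k\log n\ge\frac{\delta n\log D}{104}\ge2n\log(r+1).
\]
Hence some $\mathcal A\subseteq\Alt(k)$ with $|\mathcal A|\ge|\Alt(k)|^{1/2}$ consists of permutations giving the same sequence $(V_1,\dots,V_r)$. Continue the construction from the outcome of any one of them. For every $c\in[r]$ and every $\pi\in\mathcal A$, the set $V_c$ can be partitioned into paths of length $\ell$ that join $I_c$ to $O_c$ according to $\pi$.

By Theorem~\ref{thm:GLPS}, we can write $\Alt(k)=g_0\mathcal Ag_1\cdots\mathcal Ag_r$. Let $O_0$ be the set of sinks and $I_{r+1}$ the set of sources. Apply Claim~\ref{cl:batch} for the second time, joining vertex $i$ of $O_c$ to vertex $g_c(i)$ of $I_{c+1}$ for all $i\in[k]$ and $0\le c\le r$. Let $U'$ consist of $V_1,\dots,V_r$ and the interiors of these paths.

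Given $\sigma$, write $\sigma=g_0\pi_1g_1\cdots\pi_rg_r$ with $\pi_c\in\mathcal A$, and partition each $V_c$ according to $\pi_c$. The concatenated paths have length $(2r+1)\ell=\rho+1$, as required.
\end{proof}

Nothing more will be taken. By Claim~\ref{cl:funnel}, \eqref{eq:adjusters} and~\eqref{eq:k}, we have indeed taken $O(\delta n)$ vertices, and each of Steps 2--4 has charged each vertex $O(1)$ times.

\medskip
\noindent\textit{Step 5. Completing the paths.}
Let $R$ be the set of unused vertices. Then $F\subseteq R$, so $|R|\ge\alpha n/2$ and $m\le|R|/(2C_0)$. Let $X\subseteq R$. If $|X|\le m$, then $|N(X)\cap R|\ge(b-1)|X|\ge C_0|X|$, because all budgets are still at least $b$. If $m<|X|<|R|/(2C_0)$, then
\[
|N(X)\cap R|>|R|-|X|-m\ge|R|/2\ge C_0|X|.
\]
So $G[R]$ has a Hamilton cycle by Theorem~\ref{thm:ham}. Apply Claim~\ref{cl:absorb} to it. We refer to the resulting paths, and to the arcs $a_ia_i'$ of $J$, as \emph{ordinary paths}. Each has weight at most $M$.

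The ordinary paths and the adjusters are $k-s$ paths that partition $V(G)\setminus(T\cup U')$. Put $\tau_i=\ell_i-1-\rho$. The total weight of these paths is
\[
(n-2s-k\rho)+(k-s)\rho=\sum_{i=1}^s\tau_i.
\]

\begin{claim}\label{cl:groups}
The ordinary paths and the adjusters can be divided into $s$ groups, the $i$th of which has weight exactly $\tau_i$.
\end{claim}

\begin{proof}
By~\eqref{eq:ell}, we have $\lfloor\tau_i/(2\mu)\rfloor\ge\max\{2,\tau_i/(4\mu)\}$ and $\sum_i\tau_i\ge n/2$. By~\eqref{eq:adjusters}, the number of couples satisfies $2s\le2Mf\le n/(8\mu)$. So there are integers $c_i\ge2$ with sum $2Mf$ such that $\tau_i'=\tau_i-2\mu c_i\ge0$ for each $i$. The ordinary paths have total weight $\sum_i\tau_i'$.

List the ordinary paths in any order. For each $i$, cut the list after the longest initial part of weight at most $\tau_1'+\dots+\tau_i'$, and let $e_i$ be the amount by which this part falls short. Then $0\le e_i<M$ and $e_s=0$. Setting $e_0=0$, we have divided the ordinary paths into $s$ groups, possibly empty, of weights $\tau_i'-e_i+e_{i-1}$.

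For $i=1,\dots,s$ in turn, select two couples not selected before, of types $j_i$ and $j_i+e_i$ for some $0\le j_i<M$. This is possible because at most $2s/(f-1)<M/2$ types have fewer than two couples left, and each such type excludes at most two values of $j_i$. Put the adjusters of weights $\mu+j_i+e_i$ and $\mu-j_i$ into group $i$, and their partners into group $i+1$, taken modulo $s$.

In total, group $i$ gains weight $4\mu+e_i-e_{i-1}$, so it now has weight $\tau_i'+4\mu$. Giving it $c_i-2$ of the remaining couples brings its weight to $\tau_i$.
\end{proof}

For each $i$, list $x_i$, then the paths of group $i$, then $y_i$. Map the last vertex of each entry to the first vertex of the next entry. This defines a bijection $\sigma$ from the sinks to the sources.

If $\sigma$ is odd, replace each entry $a_ja_j'$ by $a_ja_{j-1}'$, with indices modulo $p$. These arcs also partition $V(J)$, and no weight changes. The bijection is composed with a $p$-cycle, so it becomes even.

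Now Claim~\ref{cl:router} joins the $i$th list into an $(x_i,y_i)$-path with $2+\rho+\tau_i=\ell_i+1$ vertices, and these $s$ paths partition $V(G)$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}}

The plan is to find $t$ disjoint stars with $t-1$ leaves and to link their leaves by Theorem~\ref{thm:link}. When $t$ is close to $d$, the stars may contain almost all neighbours of some other vertices. We cover those vertices separately.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be sufficiently large, and put $\eta=\lambda/d$, $m=\lfloor\eta n\rfloor+1$ and $D=\lceil\eta^{-1/2}\rceil$. Since $\lambda\ge1$, we have $d\ge C$ and $m\le2\eta n$. The graph $G$ is $m$-joined, and so are its induced subgraphs. Let $\ell_e\ge CL$, for $e\in E(K_t)$, be the prescribed lengths. From $n=t+\sum_e(\ell_e-1)$ we get
\begin{equation}\label{eq:t}
t^2\le8n/C.
\end{equation}

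\medskip
\noindent\textit{Case 1: $d\ge n^{2/3}$.}
Choose disjoint random sets $W,W'$, putting each vertex independently into each of them with probability $1/1000$. By Chernoff's bound, we may assume that both sets have size at least $n/2000$, and that every vertex has between $d/2000$ and $d/500$ neighbours in each.

By~\eqref{eq:mixing}, any set of at least $n/4000$ vertices induces a graph of average degree at least $d/4000-\lambda\ge t$. In view of~\eqref{eq:t}, we can therefore greedily find $t$ disjoint stars in $G[W']$, the $i$th having leaves $u_{ij}$ for $j\in[t]\setminus\{i\}$.

Delete the centres, let $T$ be the set of leaves, and let $Q$ be the set of remaining vertices outside $T\cup W$. Lemma~\ref{lem:expand} with $\gamma=1/2000$ gives~\ref{A1}, and~\ref{A2} holds with $h=\lceil d/2\rceil$. Moreover, $1+\log(n/h)/\log D\le2L$. So Theorem~\ref{thm:link}, applied to the pairs $(u_{ij},u_{ji})$ with lengths $\ell_{ij}-2$, completes the subdivision.

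\medskip
\noindent\textit{Case 2: $d<n^{2/3}$.}
Now $1+\log n/\log(1/\eta)\le3L$. Put $q=\lceil(1+400\eta^2)(t-1)\rceil$, so that $q\le t+400\eta^2t$ and $q+1\le2t$. We have
\begin{equation}\label{eq:q}
q\le d(1-8t^2/n).
\end{equation}
Indeed, if $t<d/4$, then $q\le d/2$ and~\eqref{eq:t} applies. Otherwise, the hypothesis on $t$ gives $q\le t+400\lambda^2/d\le d-Ct^3/n\le d-8t^2d/n$.

\begin{claim}
There are $2t$ disjoint stars with $q$ leaves each, such that every vertex of $G$ has at most $d/4$ neighbours in the set $B$ of centres.
\end{claim}

\begin{proof}
Choose the stars one by one. Let $S$ be the set of vertices covered so far, so $|S|\le4t^2$. Call a vertex \emph{full} if it is adjacent to at least $d/5$ of the current centres. There are at most $10t$ full vertices, and there are none unless $d\le10t$. So at most $100t^2$ vertices have a full neighbour.

By~\eqref{eq:t}, at least $n/2$ vertices lie outside $S$ and have no full neighbour. One of them has at most $2d|S|/n\le8t^2d/n$ neighbours in $S$, and by~\eqref{eq:q} it can be the next centre. In the end, every vertex is adjacent to at most $d/5+1\le d/4$ centres.
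\end{proof}

Let $S$ be the vertex set of these stars, so $|S|=2t(q+1)\le\min\{4tq,4t^2\}$. Starting from $Z=\emptyset$, keep adding to $Z$ any further vertex with more than $d/2$ neighbours in $S\cup Z$. As long as $|Z|\le|S|$, we have $|S\cup Z|\le2|S|<n/4$, and Lemma~\ref{lem:expand} with $\gamma=1/2$ gives
\begin{equation}\label{eq:Z}
|Z|\le32\eta^2|S|.
\end{equation}
Thus $|Z|$ never reaches $|S|$, and~\eqref{eq:Z} holds when the process stops.

Put $Z_1=Z$ and $Z_{i+1}=\{v\in Z_i:d(v,Z_i)>d/2\}$. Lemma~\ref{lem:expand} gives $|Z_{i+1}|\le16\eta^2|Z_i|\le\eta|Z_i|$, so $Z_i=\emptyset$ for $i>3L$. Define
\[
\Lambda(v)=\begin{cases}N(v)\setminus(S\cup Z)&\text{if }v\notin Z,\\ N(v)\setminus(B\cup Z_i)&\text{if }v\in Z_i\setminus Z_{i+1}.\end{cases}
\]
Each of these sets has size at least $d/4$. By Lemma~\ref{lem:expand}, $|\Lambda(X)|\ge\min\{n/8,|X|/(64\eta^2)\}$ for all $X$, and this minimum equals $n/8$ when $|X|\ge m$. Since $2Dm<n/16$, the state with $F=V(G)$ and $\beta\equiv D$ is extendable, and Lemma~\ref{lem:ext}(i) applies until $n/16$ vertices have been taken.

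Give each vertex of $Z$ two children. Let $Z'$ be the set of children, and put $W=V(G)\setminus(S\cup Z\cup Z')$. Then $|W|\ge n/2$. No vertex outside $Z$ was charged, so
\begin{equation}\label{eq:W}
|\Gamma(X)\cap W|\ge D|X|\qquad\text{for all }X\subseteq V(G)\setminus Z\text{ with }|X|\le m.
\end{equation}

By~\eqref{eq:Z}, $|Z\cup Z'|\le3|Z|\le384\eta^2tq$. Hence at least $t$ of the $2t$ stars have at most $384\eta^2q$ leaves in $Z\cup Z'$. Let $B'$ be the set of centres of $t$ such stars; these will be the branch vertices. As $(1-384\eta^2)q\ge t-1$, the $i$th of these stars has distinct leaves $u_{ij}$, $j\in[t]\setminus\{i\}$, outside $Z\cup Z'$.

\begin{claim}\label{cl:cover}
There are at most $\binom t2$ disjoint paths, each of length at most $6L$ and with both ends in $Z'\setminus Z$, whose interiors partition $Z\setminus B'$.
\end{claim}

\begin{proof}
Every vertex has at most one parent, and the children of a vertex in $Z_i\setminus Z_{i+1}$ lie outside $Z_i$. So the edges from parents to children form a rooted forest of height at most $3L$. In it, the vertices of $Z$ have two children and all other vertices have none. Vertices of $B$ can only occur as roots, and we delete those of $B'$.

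While a vertex of $Z$ remains, choose a root in $Z$, descend through each of its two children to a leaf, and remove the path so formed. Each remaining vertex of $Z$ keeps both its children. We obtain at most $|Z|\le128\eta^2t^2\le\binom t2$ paths of the required kind.
\end{proof}

Assign the paths of Claim~\ref{cl:cover} to distinct edges of $K_t$. If the edge $ij$ receives no path, request a $(u_{ij},u_{ji})$-path of length $\ell_{ij}-2$. If it receives a $(v,v')$-path of length $l$, request a $(u_{ij},v)$-path and a $(v',u_{ji})$-path, whose lengths differ by at most one and add up to $\ell_{ij}-2-l$.

The requested paths have distinct ends outside $W\cup Z\cup B'$ and lengths at least $CL/3$. Together they need
\[
\sum_e(\ell_e-1)-|Z\setminus B'|=n-|Z\cup B'|
\]
vertices. By~\eqref{eq:W}, and since $1+\log n/\log D\le6L$, Theorem~\ref{thm:link} with $h=1$ finds them in $G-(Z\cup B')$. This completes the subdivision.
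\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $1/C\ll\varepsilon\ll\mu$. As in~\eqref{eq:t}, we have $t^2\le8n/C\le\mu n/4$, so we can greedily choose $t$ disjoint stars with $t-1$ leaves. Put each other vertex into $W$ independently with probability $\mu/1000$. With positive probability, $|W|\le\mu n/500$ and every vertex has at least $\mu^2n/2000$ neighbours in $W$. Delete the centres and link the leaves by Theorem~\ref{thm:link}, with $\alpha=\mu^2/2000$, $m=\lceil\varepsilon n\rceil$, $D=\mu^2/(4000\varepsilon)$ and $h=\lceil\mu n/2\rceil$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

We use the fact that, for $3\le d\le n/2$ and $n$ even, a uniformly random $d$-regular graph on $n$ vertices is an $(n,d,O(\sqrt d))$-graph with probability $1-o(1)$~\cite{CGJ,TY}. Let $K$ be a large constant. The construction in (i) is the clique blow-up used in~\cite{DKN}, and (ii) is an application of the standard switching method.

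\begin{proof}[Proof of (i)]
Take an $(n_0,d_0,O(\sqrt{d_0}))$-graph $G_0$. Form $G$ by replacing each vertex with a clique of size $k$ and each edge with a complete bipartite graph. Every eigenvalue of $G$ equals $-1$ or $k(\theta+1)-1$ for an eigenvalue $\theta$ of $G_0$, so $G$ is an $(n,d,\lambda)$-graph.

Since $d/\lambda\ge d_0^{1/4}$, we have $L\le4\log n_0/\log d_0$. The diameter of $G_0$, and hence of $G$, is at least $\log n_0/(2\log d_0)\ge L/8$. A clique subdivision whose branching paths have length at most $l$ has diameter at most $2l$. This proves the first assertion.

Consider a long $K_t$-subdivision in $G$. If two branch vertices lie in the same clique, then their $2(t-1)$ neighbours in the subdivision are distinct and adjacent to both of them, so $2(t-1)\le d\le2kd_0$. Otherwise, the $t-1$ paths from a branch vertex leave its clique through distinct vertices of the $d_0$ neighbouring cliques. In both cases $t\le kd_0+1=d+2-k$. Finally, $k\ge\lambda^2/(K^2d)$.
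\end{proof}

\begin{proof}[Proof of (ii)]
Let $G$ be a uniformly random $d$-regular graph on $n$ vertices. Fix $t$ with $d/2\le t\le d+1$ and a set $B$ of $t$ vertices. Put $\xi=td-|N(B)|$ and $x_0=t^2d^2/n\le2td$. Call a vertex outside $B$ \emph{private} if it has exactly one neighbour in $B$. At most $\xi$ vertices of $N(B)$ are not private, so at least $td-2\xi$ are private.

Consider a $d$-regular graph with $\xi=x\le x_0/20$. Choose private vertices $u,v$ with different neighbours in $B$, and let $y\in B$ be the neighbour of $u$. Choose also $z\in N(v)\setminus(B\cup\{u\}\cup N(u))$. Replacing the edges $yu,vz$ by $yv,uz$ gives a $d$-regular graph with $\xi=x+1$. The number of choices is at least
\[
0.8td\,(0.8td-d)(d-2)-td^3\ge t^2d^3/2.
\]
A graph with $\xi=x+1$ arises in at most $2(x+1)nd$ ways, since there are at most $x+1$ choices for $v$, two for $y$, and $nd$ for $(u,z)$. Therefore
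\[
\mathbb P(\xi=x)\le\frac{4(x+1)}{x_0}\,\mathbb P(\xi=x+1)\le\frac12\,\mathbb P(\xi=x+1),
\]
and so $\mathbb P(\xi\le x_0/40)\le2^{1-x_0/40}$.

As $x_0\ge\frac12t\log^3n$, we can take a union bound over all $t$ and $B$. Thus some $(n,d,K\sqrt d)$-graph has $|N(B)|\le td-t^2d^2/(40n)$ for all of them. The set $B$ of branch vertices of a long $K_t$-subdivision has $|N(B)|\ge t(t-1)$. If $t\ge d/2$, it follows that $t\le d+1-d^3/(80n)$. If $t<d/2$, this bound holds because $d\le\sqrt n$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:sharp} shows that Theorem~\ref{thm:main} is sharp up to the value of $C$, which we have not tried to optimise. Our example for the term $t^3/n$ relies on the branching paths having length at least three. If paths of length two are allowed, then a common neighbour of two branch vertices can serve both of them. So this term may be unnecessary when the lengths are not prescribed.

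\begin{question}
Are there constants $C,c>0$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ has some spanning $K_t$-subdivision whenever $2\le t\le\min\{d-C\lambda^2/d,\ c\sqrt{n/L}\}$?
\end{question}

The pigeonhole argument in Claim~\ref{cl:router} is not constructive. It would also be interesting to find the subdivisions of Theorem~\ref{thm:main} in polynomial time.

\end{document}
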